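\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\Sg{\Sigma}
\def\T{{\cal T}}
\def\B{{\cal B}}
\def\Nn{{\cal N}}
\def\Oo{{\cal O}}
\def\ep{\epsilon}
\def\vth{\vartheta}
\def\dist{{\rm dist}}
\def\ind{{\rm ind}\,}
\def\hb{\hfill\vrule height0.18cm width0.14cm}

\title{Closed characteristics on nonsmooth compact\\ convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We prove that the boundary of a convex body in $\R^{2n}$ carries at least $n$
prime closed characteristics if it is $C^2$ and positively curved near its shortest
closed characteristics. Nothing is assumed elsewhere. If the shortest closed
characteristics are finite in number, the same lower bound holds for every convex body
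in a Hausdorff neighborhood, with a uniform bound on the periods. If the shortest one is
separated from the others by a gap in period, we bound the periods of $n$ prime closed
characteristics by an explicit power of the pinching ratio and the inverse gap.}
\end{abstract}

\section{Introduction and main results}

Throughout, $n\ge2$ and $\Sg$ is the boundary of a compact convex set $K\subset\R^{2n}$
with the origin in its interior. Neither smoothness nor strict convexity is assumed. We
write ${\cal C}(2n)$ for the set of these hypersurfaces, with the Hausdorff topology.
For $x\in\Sg$, let $N_\Sg(x)$ be the set of outward normal vectors $p$ at $x$ with
$p\cdot x=1$. A {\it closed characteristic} $(\tau,y)$ consists of a number $\tau>0$ and
a Lipschitz curve $y:\R\to\Sg$ such that
\begin{equation}
\dot y(t)\in JN_\Sg(y(t))\quad\text{a.e.},\qquad y(t+\tau)=y(t),
\end{equation}
where $J$ is the standard symplectic matrix. It is {\it prime} if $y$ has no smaller
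period, and its $l$-th iterate is $y^l=(l\tau,y)$.

Let $\T(\Sg)$ be the set of prime closed characteristics modulo time shifts, and
$\T(\Sg,L)$ the subset of those with period at most $L$. If $\Sg$ is $C^{1,1}$, different
elements of $\T(\Sg)$ have disjoint images, so $\T(\Sg)$ is the usual set of geometrically
distinct closed characteristics. In lower regularity they may meet, and we count them as
parametrized curves. The smallest period is denoted by $\tau_1=\tau_1(\Sg)$, and closed
characteristics of this period are called {\it shortest}. We call $(\tau,y)$ {\it regular}
if $\Sg$ is $C^2$ with positive Gauss curvature in a neighborhood of $y(\R)$. A regular
closed characteristic may be degenerate.

An ellipsoid whose frequencies have pairwise irrational ratios carries exactly $n$ prime
closed characteristics. The conjecture that
\begin{equation}\label{conj}
{}^\#\T(\Sg)\ge n
\end{equation}
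always holds is stated for $C^1$ convex hypersurfaces in Ekeland's book
\cite[p.~198]{Eke}.

One closed characteristic was found by Rabinowitz \cite{Rab} and Weinstein \cite{Wei},
and by Clarke \cite{Cla} on every $\Sg\in{\cal C}(2n)$. Ekeland and Lasry \cite{EL}
proved (\ref{conj}) under a pinching condition. For sufficiently smooth, positively curved
hypersurfaces, two were obtained in \cite{EkL,EkH,Szu}, and $[n/2]+1$ by Long and Zhu
\cite{LoZ}. In this class (\ref{conj}) was proved for $n=3$ by Wang, Hu and Long
\cite{WHL}, and for $n=4$ by Wang \cite{Wan}. Finally, \c{C}ineli, Ginzburg and G\"urel
\cite{CGG} proved it in all dimensions for smooth dynamically convex hypersurfaces. They
point out that their method needs a hypersurface of class at least $C^2$, and they leave
the $C^1$ problem open. The proofs in \cite{LoZ,WHL,Wan,CGG} use the linearized flow along
all closed characteristics. They start from the assumption that $\T(\Sg)$ is finite, and
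give no bound on the periods.

We show that smoothness is needed only along the shortest closed characteristics.

\medskip
{\bf Theorem 1.1.} {\it Suppose that the shortest closed characteristics on
$\Sg\in{\cal C}(2n)$ are regular. Then ${}^\#\T(\Sg)\ge n$. If $\T(\Sg)$ is finite, it
contains $n$ elements whose periods have pairwise irrational ratios.}

\medskip
This contains the theorems of \cite{WHL,Wan}, and the positively curved case of the lower
bound in \cite{CGG}. It allows corners and flat pieces anywhere away from the shortest
closed characteristics. The next theorem allows them everywhere.

\medskip
{\bf Theorem 1.2.} {\it Suppose that $\Sg\in{\cal C}(2n)$ has finitely many shortest
closed characteristics, all of them regular. Then there are $L>0$ and a Hausdorff
neighborhood ${\cal U}$ of $\Sg$ in ${\cal C}(2n)$ such that
$${}^\#\T(\Sg',L)\ge n\qquad\text{for every }\Sg'\in{\cal U}.$$}

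No regularity at all is required of $\Sg'$. Our third result gives an explicit bound on
the periods, and has content also when $\Sg$ is smooth and $\T(\Sg)$ is infinite.

\medskip
{\bf Theorem 1.3.} {\it Let $\Sg\in{\cal C}(2n)$ satisfy $r\le|x|\le R$ for all
$x\in\Sg$. Let $(\tau_1,y)$ be a regular shortest closed characteristic along which the
principal curvatures are at least $1/R$. Suppose that every other prime closed
characteristic has period at least $(1+\eta)\tau_1$, where $0<\eta\le1$. Then for every
integer $\kappa\ge4\max\{(R/r)^3,\,1/\eta\}$,
$${}^\#\T(\Sg,\kappa^{d}\tau_1)\ge n,\qquad d=(4n-5)^{2n-2}.$$}

Ellipsoids show that the number $n$ is optimal in all three theorems, and that the bound
in Theorem 1.3 must grow at least like $(R/r)^2$. We have not tried to optimize $d$.

We do not prove (\ref{conj}) for all $C^1$ convex hypersurfaces. What follows from our
results is that a counterexample must have a shortest closed characteristic which is not
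regular, and must lie outside the open set given by Theorem 1.2. We also do not know
whether the finiteness assumption in Theorem 1.2, or the dependence on $\eta$ in Theorem
1.3, can be removed.

The proofs use Clarke's dual action principle and the critical values
$c_1\le c_2\le\cdots$ defined in \cite{EkH} by the Fadell--Rabinowitz index. For
nonsmooth bodies these values were studied by Matijevi\'c \cite{Mat}. The outline is as
follows. Normalize $\tau_1=1$, and suppose for simplicity that there are $q<\infty$ prime
closed characteristics, of which only one, $y$, is shortest.

(i) Inserting a copy of $y$ into an arbitrary loop gives $c_{j+1}\le c_j+1$, for every
convex body (Proposition 4.1).

(ii) Choose an integer $k$ close to a multiple of every prime period. By (i), both $k-1$
and $k+1$ occur among the $c_j$. The only closed characteristics with these periods are
$y^{k-1}$ and $y^{k+1}$.

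(iii) Since $y$ is a minimizer, the positions of $k\pm1$ in the sequence $(c_j)$ are
determined by the Morse indices of $y^{k\pm1}$, even if $y$ is degenerate (Propositions
4.2 and 4.3). These indices differ by at least $2(n+1)$. Thus $n$ of the $c_j$ lie
strictly between $k-1$ and $k+1$, and each prime closed characteristic accounts for at
most one of them.

Counting critical values near a common almost period is the method of the common index
jump theorem of \cite{LoZ}. The inequality in (i) is a counterpart, with an explicit
constant, of the bound on the lengths of bars in symplectic homology \cite{GS}, which is
a main ingredient of \cite{CGG}. Cutting and joining loops in Clarke's principle has been
used to study $c_1$, for instance in \cite{AK,HK}. Step (iii) adapts an argument of
Gromoll and Meyer \cite{GrM}. The point of our proof is that the constant in (i) is
exactly the smallest period. Because of this, only the periods of the other closed
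characteristics enter, and never their indices.

Section 2 sets up critical point theory for arbitrary convex bodies. Section 3 contains
the index computations, Section 4 relates the $c_j$ to the shortest closed
characteristics, and Section 5 proves the theorems.

We write $[x]$ for the integer part of $x$, and $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the $L^2$ inner product and norm. Cohomology is singular with rational
coefficients, and $H^*_{S^1}$ is Borel equivariant cohomology for $S^1=\R/\Z$.

\section{Critical point theory for closed characteristics}

Let $H$ be half the square of the gauge function of $K$, and $H^*$ its Fenchel transform.
Both are convex, positively homogeneous of degree two and comparable to $|x|^2$, and
$\partial H=N_\Sg$ on $\Sg$. Let $E$ be the space of $u\in L^2(S^1,\R^{2n})$ with mean
zero. The circle acts on $E$ by time shifts. Let $Mu$ be the primitive of $u$ with mean
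zero, and put $A=JM$. The operator $A$ is compact and symmetric. It has the eigenvalue
$1/(2\pi m)$ on the Fourier mode $e^{2\pi msJ}\R^{2n}$, $m\ne0$. Define
$$G(u)=\int_0^1H^*(u)\,ds,\qquad a(u)=\tfrac12\langle Au,u\rangle,\qquad
\B=\{u\in E\mid G(u)\le\tfrac12\}.$$
Let $\hat E$ be the Hilbert completion of $E$ for the norm
$\|u\|_*=\langle|A|u,u\rangle^{1/2}$. Then $\B$ is a compact convex subset of $\hat E$,
and the induced topology is the weak $L^2$ topology. Neighborhoods and distances in $\B$
always refer to $\|\cdot\|_*$. We have $a(u)=\frac12\langle Su,u\rangle_*$, where
$S=A|A|^{-1}$ is an isometry. Put $F=1/(2a)$ where $a>0$, and $F=+\infty$ elsewhere. The
sets
$$X^t=\{u\in\B\mid F(u)<t\}$$
are open in $\B$ and invariant. We call $u\in\B$ a {\it critical point} at level
$t=F(u)<\infty$ if $\langle Au,v-u\rangle\le0$ for all $v\in\B$. The following is a form
of the dual action principle of \cite{Cla}.

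\medskip
{\bf Proposition 2.1.} {\it The critical points at level $t$ are exactly the functions
$u(s)=-J\dot y(ts)$, where $(t,y)$ is a closed characteristic. In particular
$\tau_1=\min_\B F$, and $G\ge\tau_1a$ on $E$.}

{\bf Proof.} Let $u$ be critical. By the convex multiplier rule, $G(u)=\frac12$, and there
are $t>0$ and $\xi\in\R^{2n}$ such that $x=tAu+\xi$ satisfies $x\in\partial H^*(u)$ a.e.
Euler's identity gives $2ta(u)=\langle x,u\rangle=1$, so $t=F(u)$. Also $u\in\partial H(x)$
and $\dot x=tJu$. By the chain rule for convex functions,
$\frac d{ds}H(x)=u\cdot\dot x=0$ a.e. Since $H(x)=H^*(u)$ by homogeneity, we get
$H(x)=\frac12$. Hence $y=x(\cdot/t)$ is a closed characteristic.

Conversely, given $(t,y)$, put $x=y(t\,\cdot)$. Then $x-tAu$ is constant,
$x\in\partial H^*(u)$, $G(u)=\frac12$ and $F(u)=t$. For $v\in\B$ we obtain
$t\langle Au,v-u\rangle\le G(v)-G(u)\le0$. The last assertions hold because a maximum
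point of $a$ on $\B$ is critical. \hb

\medskip
Let $\pi:\hat E\to\B$ be the nearest point projection, and put $V(u)=\pi(u+Su)-u$. This
vector field is Lipschitz and equivariant. Its forward flow preserves $\B$, because a
solution of $u'=V(u)$ satisfies
$$u(s)=e^{-s}u(0)+\int_0^se^{\sigma-s}\pi\big(u(\sigma)+Su(\sigma)\big)\,d\sigma .$$
The variational inequality for $\pi$ shows that the zeros of $V$ in $\B\cap\{a>0\}$ are
the critical points, and that
\begin{equation}\label{grad}
da(u)V(u)=\langle Su,V(u)\rangle_*\ge\|V(u)\|_*^2,\qquad u\in\B .
\end{equation}

The function $F$ does not depend on $\Sg$. If $\Sg_\nu\to\Sg$, we mark the objects
belonging to $\Sg_\nu$ by the subscript $\nu$. There are numbers $\lambda_\nu\to1$ with
\begin{equation}\label{scale}
\lambda_\nu\B_\nu\subset\B,\qquad\lambda_\nu\B\subset\B_\nu .
\end{equation}
Nearest point projections depend continuously on the compact convex set. Hence every
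sequence $u_\nu\in\B_\nu$ has a subsequence such that
\begin{equation}\label{conv}
u_\nu\to u\in\B,\qquad V_\nu(u_\nu)\to V(u).
\end{equation}

{\bf Lemma 2.2.} {\it Let $C\subset\hat E$ be compact and invariant, possibly empty. Let
$0<\alpha<\beta$ and $\rho,\delta>0$ satisfy $\frac1{2\alpha}-\frac1{2\beta}<\rho\delta$.
Suppose that for all $u\in\B$ with $\alpha\le F(u)\le\beta$ we have
$$V(u)\ne0\ \text{ if }\dist(u,C)\ge\rho,\qquad
\|V(u)\|_*\ge\delta\ \text{ if }\rho\le\dist(u,C)\le2\rho .$$
Then there is an equivariant map $X^\beta\to X^\alpha\cup\{u\in\B\mid\dist(u,C)<2\rho\}$.}

{\bf Proof.} By compactness, $\|V\|_*$ has a positive lower bound on the set where
$\alpha\le F\le\beta$ and $\dist(\cdot,C)\ge\rho$. By (\ref{grad}), there is a time $s_0$
before which every trajectory starting in $X^\beta$ enters $X^\alpha$ or comes within
distance $\rho$ of $C$. In the second case it cannot reach distance $2\rho$ afterwards
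without entering $X^\alpha$, since $a$ would increase by at least $\rho\delta$ on the way.
Take the time $s_0$ map. \hb

\medskip
Let $e$ be the generator of $H^2(BS^1)$. The Fadell--Rabinowitz index \cite{FaR} of an
$S^1$-space $U$ is $\ind U=\sup\{j\mid e^{j-1}\ne0\text{ in }H^*_{S^1}(U)\}$, with
$\ind\emptyset=0$. It is monotone under equivariant maps and subadditive for unions of open
sets. Define
$$c_j=c_j(\Sg)=\inf\{t\mid\ind X^t\ge j\}.$$
These numbers are finite, by Proposition 4.1 below.

\medskip
{\bf Proposition 2.3.} {\it (i) We have $c_1=\tau_1$ and $c_j\to\infty$, and each $c_j$
depends continuously on $\Sg$.

(ii) The class $e^{j-1}$ vanishes on $X^{c_j}$.

(iii) Each $c_j$ is the period of a closed characteristic. If only finitely many closed
characteristics, up to time shift, have this period, then $c_j<c_{j+1}$.}

{\bf Proof.} (i) The first claim follows from Proposition 2.1, and continuity from
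(\ref{scale}). Since $A$ is compact, for fixed $t$ the projection to sufficiently many
Fourier modes has no zero on $X^t$. So $X^t$ maps equivariantly to a finite dimensional
sphere without fixed points, and $\ind X^t<\infty$.

(ii) The class vanishes on $X^t$ for all $t<c_j$, and every singular cycle in the Borel
construction of $X^{c_j}$ lies over one of these sets.

(iii) Let $C$ be the critical set at level $c_j$. For every $\rho>0$, Lemma 2.2 applies by
compactness with some $\alpha<c_j<\beta$. If $C$ were empty, we would get
$\ind X^\beta\le\ind X^\alpha$, which is false. Suppose that $C$ consists of finitely many
orbits. For small $\rho$, its $2\rho$-neighborhood is a disjoint union of invariant open
sets, on each of which some Fourier coefficient has no zero. This neighborhood therefore
has index one, and $\ind X^\beta\le\ind X^\alpha+1\le j$. \hb

\section{Index iteration theory for shortest closed characteristics}

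In this section $(\tau_1,y)$ is a regular shortest closed characteristic. The matrices
$B(t)=H''(y(t))$ are positive definite. The function $H^*$ is $C^2$ near the curve
$H'(y(t))$, with Hessian $B(t)^{-1}$ along it. The {\it angles} of $y$ are the numbers
$\theta\in(0,\frac12]$ for which $e^{2\pi\sqrt{-1}\theta}$ is a Floquet multiplier of
$\dot\zeta=JB\zeta$ over the period $\tau_1$. Since $y$ and $\dot y$ are periodic solutions
of this equation, there are at most $n-1$ angles. We call $l\in\N$ {\it admissible} for $y$
if $l\theta\notin\Z$ for every angle $\theta$.

For $l\in\N$ and $t=l\tau_1$, consider the quadratic form
\begin{equation}\label{Q}
Q(w)=\int_0^1B(ts)^{-1}w\cdot w\,ds-t\langle Aw,w\rangle,\qquad w\in E .
\end{equation}
Write $E=E^0\oplus E'$, where $E^0$ consists of the functions of period $1/l$ and $E'$ is
its orthogonal complement. This splitting is $Q$-orthogonal. Let $i(y^l)$ be the Morse
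index of $Q$ on $E'$.

We recall the Bott formula for this index, cf. \cite[Chapter I]{Eke}. Let $(\cdot,\cdot)$
be the Hermitian product of $\C^{2n}$. For $0<\vth<1$, let $b(\vth)$ be the Morse index of
$$Q_\vth(\zeta)=\int_0^{\tau_1}\Big((B^{-1}J\dot\zeta,J\dot\zeta)+(J\dot\zeta,\zeta)\Big)dt$$
on the $W^{1,2}$ curves in $\C^{2n}$ with
$\zeta(t+\tau_1)=e^{2\pi\sqrt{-1}\vth}\zeta(t)$. In the variable
$w=-J\dot\zeta\in L^2([0,\tau_1],\C^{2n})$, this is a compact perturbation of a fixed
positive definite form, and it depends continuously on $\vth$. Its kernel consists of the
solutions of $\dot\zeta=JB\zeta$ with the given boundary condition. Complex conjugation
gives $b(\vth)=b(1-\vth)$. Hence there are integers $b_0$ and $\beta_\theta$ such that
$$b(\vth)=b_0+\sum_{\theta<\min\{\vth,1-\vth\}}\beta_\theta$$
whenever neither $\vth$ nor $1-\vth$ is an angle. Here and below, sums are over the angles
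$\theta<\frac12$.

Decompose $E'\otimes\C$ into the eigenspaces of the shift by $1/l$. Up to positive factors,
$Q$ becomes the direct sum of the forms $Q_{j/l}$, $1\le j\le l-1$. Thus for admissible $l$
the form $Q$ is nondegenerate on $E'$, and
\begin{equation}\label{bott}
i(y^l)=\sum_{j=1}^{l-1}b(j/l)=(l-1)b_0+\sum_\theta\beta_\theta\big(l-1-2[l\theta]\big).
\end{equation}

{\bf Lemma 3.1.} {\it Let $k\ge2$, and let $\vth\in(0,\frac12)$ not be an angle. Suppose
that $(k+1)\theta<1$ for all angles $\theta<\vth$, and $\dist(k\theta,\Z)<\theta$ for all
angles $\theta>\vth$. Then $k\pm1$ are admissible and
$$i(y^{k+1})-i(y^{k-1})=2b(\vth).$$}

{\bf Proof.} If $\theta<\vth$, then $(k\pm1)\theta\in(0,1)$. If $\theta>\vth$ and $p$ is
the integer nearest to $k\theta$, then $p-1<(k-1)\theta<p<(k+1)\theta<p+1$. So $k\pm1$ are
admissible, and by (\ref{bott}) the difference equals
$2b_0+2\sum_{\theta<\vth}\beta_\theta$. \hb

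\medskip
The bound $b_0\ge n+1$ is known, cf. \cite{Eke,LoZ}. We need it on an explicit interval.
Note that the hypothesis of the next lemma always holds for some $r$ and $R$.

\medskip
{\bf Lemma 3.2.} {\it Suppose that $r\le|x|\le R$ on $\Sg$, and that the principal
curvatures along $y$ are at least $1/R$. Then $b(\vth)\ge n+1$ for
$0<\vth<r^3/(4R^3)$.}

{\bf Proof.} We have $1/R\le|H'(y)|=|\dot y|\le1/r$. Write a vector as $v=\alpha y+v'$
with $v'$ tangent to $\Sg$. If ${\rm II}$ is the second fundamental form, then
$$Bv\cdot v=\alpha^2+|H'(y)|\,{\rm II}(v',v')\ge\alpha^2+|v'|^2/R^2\ge|v|^2/(2R^2).$$
So $B^{-1}\le2R^2$. Moreover $\tau_1\ge2\pi r^2$, because $G(u)\ge\frac12r^2\|u\|^2$ and
$a(u)\le\|u\|^2/(4\pi)$. Thus $\omega=2\pi\vth/\tau_1$ satisfies $\omega<r/(4R^3)$.

The Hermitian matrix $\Gamma=\sqrt{-1}J$ has the eigenvalues $\pm1$, each of multiplicity
$n$. For $p\in\ker(\Gamma+I)$ and $z\in\C$, put
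$$\xi=z\,(y+\sqrt{-1}\,rR\,\dot y),\qquad f=\xi+p,\qquad\zeta=e^{\sqrt{-1}\omega t}f .$$
Then $\dot\xi=JB\xi$, so that $\int_0^{\tau_1}B\xi\,dt=0$ and
$J\dot\zeta=e^{\sqrt{-1}\omega t}(-B\xi+\omega\Gamma f)$. Substitution gives
$$Q_\vth(\zeta)=\int_0^{\tau_1}\Big(\omega(\Gamma p,p)-\omega(\Gamma\xi,\xi)
+\omega^2(B^{-1}\Gamma f,\Gamma f)\Big)dt .$$
From $Jy\cdot\dot y=1$ we get $(\Gamma\xi,\xi)=2rR|z|^2$. Also $|\xi|^2\le2R^2|z|^2$.
Therefore
$$Q_\vth(\zeta)\le-\tau_1\omega\Big((1-4R^2\omega)|p|^2+(2rR-8R^4\omega)|z|^2\Big).$$
The right side is negative definite on the $(n+1)$-dimensional space of pairs $(p,z)$. \hb

\medskip
{\bf Corollary 3.3.} {\it Suppose that $\Sg$ has finitely many shortest closed
characteristics, all regular. Let $T_1,\dots,T_q$ and $\ep$ be positive numbers. Then there
is an integer $k\ge2$ with the following properties:

(i) $\dist(k,T_h\Z)<\ep$ for $1\le h\le q$;

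(ii) $k\pm1$ are admissible for every shortest closed characteristic;

(iii) for all shortest $y_+$ and $y_-$, the number $i(y_+^{k+1})-i(y_-^{k-1})$ is either
negative or at least $2(n+1)$.}

{\bf Proof.} By Dirichlet's approximation theorem, there are arbitrarily large $k$ for
which all $k/T_h$ and all $k\theta$ are arbitrarily close to integers. Here $\theta$ runs
through the angles of all shortest closed characteristics. This gives (i). Lemmas 3.1 and
3.2, with $\vth$ small, give (ii) and $i(y^{k+1})-i(y^{k-1})=2b_0(y)\ge2(n+1)$ for each
shortest $y$.

Put $\hat i(y)=b_0+\sum\beta_\theta(1-2\theta)$. Since $[(k+1)\theta]$ is the integer
nearest to $k\theta$, formula (\ref{bott}) allows us to assume
$|i(y^{k+1})-k\hat i(y)|<\frac12$. If $\hat i(y_+)=\hat i(y_-)$, then
$i(y_+^{k+1})=i(y_-^{k+1})$, and the number in (iii) is $2b_0(y_-)$. Otherwise its absolute
value tends to infinity with $k$. \hb

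\section{Critical values and iterates of shortest closed characteristics}

The first result of this section holds for every $\Sg\in{\cal C}(2n)$.

\medskip
{\bf Proposition 4.1.} {\it We have $c_{j+1}\le c_j+\tau_1$ for all $j$. Consequently every
closed interval of length $\tau_1$ in $[0,\infty)$ contains some $c_j$.}

{\bf Proof.} Let $t>c_j$ and $t'>t+\tau_1$. We first show that the inclusion
$X^t\to X^{t'}$ is homotopic to a constant map, by a homotopy which is not equivariant.
Fix $u_1\in\B$ with $F(u_1)=\tau_1$. For $u\in X^t$, put
$$w(s)=\begin{cases}
\dfrac{\cos\varphi}{\sqrt\sigma}\;u\Big(\dfrac s\sigma\Big),&0\le s<\sigma,\\[3mm]
\dfrac{\sin\varphi}{\sqrt{1-\sigma}}\;u_1\Big(\dfrac{s-\sigma}{1-\sigma}\Big),&\sigma\le s<1.
\end{cases}$$
Both pieces have mean zero, so the loop $Mw$ is the concatenation of two closed loops.
Hence
\begin{align*}
G(w)&=\cos^2\varphi\;G(u)+\sin^2\varphi\;G(u_1)\le\tfrac12,\\
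a(w)&=\sigma\cos^2\varphi\;a(u)+(1-\sigma)\sin^2\varphi\;a(u_1).
\end{align*}
First keep $\varphi=0$ and decrease $\sigma$ from $1$ to $t/(t+\tau_1)$. Then keep $\sigma$
fixed and increase $\varphi$ to $\pi/2$. Throughout, $2a(w)\ge1/(t+\tau_1)$, so that
$w\in X^{t'}$. The homotopy is continuous for the weak topology. It starts at $u$ and ends
at a point which does not depend on $u$.

Now suppose that $e^j=0$ on $X^{t'}$. By exactness of the Gysin sequence
$$H^{2j-1}(X^{t'})\longrightarrow H^{2j-2}_{S^1}(X^{t'})
\stackrel{e}{\longrightarrow}H^{2j}_{S^1}(X^{t'}),$$
the class $e^{j-1}$ is the image of a class in $H^{2j-1}(X^{t'})$. The latter restricts to
zero on $X^t$. By naturality $e^{j-1}=0$ on $X^t$, which contradicts $t>c_j$. Thus
$c_{j+1}\le t'$. The last assertion follows from Proposition 2.3 (i). \hb

\medskip
For the rest of the section we assume:

\medskip
\noindent{\bf (R)} {\it $\Sg$ has finitely many shortest closed characteristics, all of
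them are regular, and $l$ is admissible for each of them.}

\medskip
We put $t=l\tau_1$, and denote by $C\subset\B$ the set of critical points given by the
$l$-th iterates of the shortest closed characteristics.

\medskip
{\bf Proposition 4.2.} {\it (i) There is an invariant open neighborhood $\Nn$ of $C$ in
$\B$ such that $H^\mu_{S^1}(\Nn,\Nn\cap X^t)=0$ unless $\mu=i(y^l)$ for some shortest $y$.

(ii) Some neighborhood of $C$ contains no other critical point at level $t$.}

{\bf Proof.} Fix a shortest $y$. Put $u_0(s)=H'(y(ts))$ and $\Psi=G-ta$. A weak
neighborhood of $u_0$ contains functions with values far from the set where $H^*$ is
smooth. Steps 1 and 2 deal with this difficulty.

\smallskip
{\it Step 1. Reduction to finite dimensions.} There are $c>0$ and a compact neighborhood
$W$ of $u_0(S^1)$ such that
\begin{equation}\label{minor}
H^*(p')\ge H^*(p)+\nabla H^*(p)\cdot(p'-p)+c|p'-p|^2,\qquad p\in W,\ p'\in\R^{2n}.
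\end{equation}
Indeed, for $p'$ near $p$ this is Taylor's formula. With a smaller $c$, convexity along rays
from $p$ extends it to bounded $p'$, and the quadratic growth of $H^*$ gives it for large
$p'$. In particular $B^{-1}\ge2c$.

Let $P$ be the orthogonal projection of $L^2$ onto the Fourier modes of order at most $m$.
Put $E_m=PE$ and $v_0=Pu_0$. We take $m$ so large that
\begin{equation}\label{high}
t|a(w)|\le\tfrac c2\|w\|^2\qquad\text{for }w\in\ker P,
\end{equation}
and that $v_0$ has the same isotropy group $\Z_l$ as $u_0$. We use one $m$ for all shortest
$y$, large enough that the cones over the orbits $S^1\cdot v_0$ are disjoint.

For $v\in E_m$ near $v_0$, consider the equation
\begin{equation}\label{fibre}
(I-P)\nabla H^*(v+w)=tAw,\qquad w\in C^0\cap\ker P .
\end{equation}
It is solved by $(v_0,u_0-v_0)$, and both sides are $C^1$ near this point for the $C^0$
norm. The linearization in $w$ is the operator of the form $Q$ from (\ref{Q}) on $\ker P$.
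It is invertible in $L^2$, since $Q(w)\ge c\|w\|^2$ there. It is also invertible in $C^0$:
if $(I-P)B^{-1}w-tAw$ is continuous, then so is $B^{-1}w$, and hence $w$. The implicit
function theorem gives a $C^1$ solution $w(v)$. Put
$$\chi(v)=v+w(v),\qquad\psi(v)=\Psi(\chi(v)).$$
By (\ref{minor})--(\ref{fibre}),
\begin{equation}\label{min}
\Psi(\chi(v)+w)\ge\psi(v)+\tfrac c2\|w\|^2\qquad\text{for all }w\in\ker P .
\end{equation}
So $\chi(v)$ is the unique minimum point of $\Psi$ on $v+\ker P$. It follows that $\chi$
extends, equivariantly and homogeneously, to an invariant open cone around $S^1\cdot v_0$,
on which (\ref{min}) still holds.

Near $v_0$, the gradient of $\psi$ is the $E_m$-component of $\nabla H^*(\chi(v))-tAv$.
Hence $\psi$ is $C^2$. The point $v_0$ is critical, $\psi(v_0)=0$, and the Hessian there is
$v\mapsto\min_{w\in\ker P}Q(v+w)$. By Section 3, this Hessian is nondegenerate on
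$E_m\cap E'$, with index $i(y^l)$.

\smallskip
{\it Step 2. Comparison with $\B$.} Let $\Oo$ be any invariant open cone containing $v_0$
on which $\chi$ is defined. Put $\Oo^-=\Oo\cap\{\psi<0\}$ and
$\Nn_y=\{u\in\B\mid Pu\in\Oo\}$. For $u\in\Nn_y$, write $v=Pu$ and $w=u-\chi(v)$. By
(\ref{high}) and (\ref{min}),
\begin{equation}\label{comp}
\psi(v)+t|a(w)|\le\Psi(u)\le\tfrac12-ta(u).
\end{equation}
The right side is negative exactly when $u\in X^t$. So $P$ is a map of pairs
$(\Nn_y,\Nn_y\cap X^t)\to(\Oo,\Oo^-)$. In the other direction we have the map of pairs
$\iota(v)=\chi(v)/\sqrt{2G(\chi(v))}$. For $0\le\lambda\le1$, put
$$u_\lambda=(1-\lambda)u+\lambda\chi(v),\qquad
g_\lambda=\tfrac12(1-\lambda)+\lambda G(\chi(v)).$$
By convexity $G(u_\lambda)\le g_\lambda$, and therefore
$u_\lambda/\sqrt{2g_\lambda}\in\Nn_y$. Since $a$ is quadratic, (\ref{comp}) gives
$$g_\lambda-ta(u_\lambda)=(1-\lambda)\big(\tfrac12-ta(u)\big)
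+\lambda\big(\psi(v)+(1-\lambda)ta(w)\big)\le\tfrac12-ta(u).$$
Thus $u_\lambda/\sqrt{2g_\lambda}$ lies in $X^t$ whenever $u$ does. It depends continuously
on $(\lambda,u)$, because $g_\lambda$ depends on $u$ only through $Pu$. We have obtained an
equivariant homotopy of pairs from the identity to $\iota\circ P$. Hence
$H^*_{S^1}(\Nn_y,\Nn_y\cap X^t)$ injects into $H^*_{S^1}(\Oo,\Oo^-)$.

\smallskip
{\it Step 3. Proof of (i).} Let $D^0$ be a small open ball around $0$ in the orthogonal
complement of $v_0$ and $\dot v_0$ in $E_m\cap E^0$. Let $D^\pm$ be small open balls in the
positive and negative spectral subspaces of the Hessian on $E_m\cap E'$. Put
$D=v_0+D^0+D^++D^-$, and let $\Oo$ be the invariant cone generated by $D$. By the slice
theorem $\Oo\cong(0,\infty)\times(S^1\times_{\Z_l}D)$, so that
$$H^*_{S^1}(\Oo,\Oo^-)\cong H^*(D,D\cap\{\psi<0\})^{\Z_l}.$$
Write the points of $D$ as $v_0+z+\zeta$, with $z\in D^0$ and $\zeta=\zeta^++\zeta^-$.

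If $\zeta=0$, then $\chi(v_0+z)$ is $\Z_l$-invariant, that is, of the form $u(l\,\cdot)$.
By Proposition 2.1,
$$\psi(v_0+z)=G(u)-\tau_1a(u)\ge0 .$$
By $\Z_l$-symmetry, the derivative of $\psi$ with respect to $\zeta$ vanishes at $\zeta=0$.
Since $\psi$ is $C^2$, there is $\gamma>0$ such that, for small radii,
\begin{equation}\label{mono}
d\psi(v_0+z+\zeta)(\zeta^--\zeta^+)\le-\gamma\|\zeta\|^2\qquad\text{on }D.
\end{equation}
So $\psi$ decreases along the flow $(z,e^{-s}\zeta^+,e^s\zeta^-)$. In particular $\psi\ge0$
where $\zeta^-=0$, and $\psi(v_0+\zeta^-)\le-\frac\gamma2\|\zeta^-\|^2$.

Let $\rho$ be the radius of $D^-$. After shrinking $D^0$ and $D^+$, we have $\psi<0$ on the
shell $Z=D\cap\{\|\zeta^-\|\ge\rho/2\}$. The flow, stopped on reaching $Z$, is a deformation
retraction of $D\cap\{\psi<0\}$ onto $Z$. If $i(y^l)=0$, both sets are empty. In either case
$H^*(D,D\cap\{\psi<0\})=H^*(D,Z)$ is concentrated in degree $\dim D^-=i(y^l)$. For small
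radii the sets $\Nn_y$ are disjoint, and their union satisfies (i).

\smallskip
{\it Step 4. Proof of (ii).} Let $u_\nu\to u_0$ be critical points at level $t$. Let
$x_\nu\in\partial H^*(u_\nu)$ be corresponding loops on $\Sg$, as in Proposition 2.1. They
are uniformly Lipschitz. If $x$ is a uniform limit of a subsequence, then Fenchel's equality
and the lower semicontinuity of $G$ give $\int H(x)\,ds+G(u_0)\le\langle x,u_0\rangle$.
Hence $x=\nabla H^*(u_0)=y(t\,\cdot)$.

It follows that $u_\nu=H'(x_\nu)\to u_0$ uniformly. For large $\nu$ we thus have
$u_\nu=\chi(Pu_\nu)$, and $Pu_\nu$ is a critical point of $\psi$. After a time shift and a
dilation it lies in $D$, and then $\zeta=0$ by (\ref{mono}). So $u_\nu$ and
$x_\nu=\nabla H^*(u_\nu)$ have period $1/l$. This means that $u_\nu\in C$. \hb

\medskip
In the next proposition $\Sg$ may have further critical points at level $t$, and the
hypersurfaces $\Sg_\nu$ need not be smooth anywhere.

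\medskip
{\bf Proposition 4.3.} {\it Assume (R), and let $\Sg_\nu\to\Sg$ in ${\cal C}(2n)$. Suppose
that there is $\ep>0$ such that the critical points of $\Sg_\nu$ with $|F-t|\le\ep$ lie in
any given neighborhood of $C$ in $\hat E$ for large $\nu$. If $c_j(\Sg)=t$, then
$2j-2=i(y^l)$ for some shortest closed characteristic $y$ on $\Sg$.}

{\bf Proof.} By Proposition 4.2, there is $\rho>0$ such that
$\{u\in\B\mid\dist(u,C)\le3\rho\}$ lies in $\Nn$ and contains no critical point at level $t$
outside $C$. By (\ref{conv}), there are $\delta>0$ and $\ep'\in(0,\ep)$ such that, for large
$\nu$,
$$\|V_\nu(u)\|_*\ge\delta\quad\text{if }u\in\B_\nu,\ \ |F(u)-t|\le\ep',\ \
\rho\le\dist(u,C)\le2\rho .$$
After decreasing $\ep'$ independently of $\nu$, Lemma 2.2 gives equivariant maps
$$X_\nu^{t+\ep'}\longrightarrow X_\nu^{t-\ep'}\cup\{u\in\B_\nu\mid\dist(u,C)<2\rho\}.$$
For large $\nu$, multiplication by the number $\lambda_\nu$ from (\ref{scale}) maps the
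right side into $X^t\cup\Nn$. Also $c_j(\Sg_\nu)<t+\ep'$ for large $\nu$. Hence
$e^{j-1}\ne0$ on $X^t\cup\Nn$. This class vanishes on $X^t$ by Proposition 2.3 (ii). The
exact sequence of the pair and excision give
$$H^{2j-2}_{S^1}(\Nn,\Nn\cap X^t)\cong H^{2j-2}_{S^1}(X^t\cup\Nn,X^t)\ne0 .$$
Now apply Proposition 4.2 (i). \hb

\section{Proofs of the main theorems}

A dilation multiplies all periods by the same factor, so we may assume $\tau_1(\Sg)=1$.
All three theorems follow from the next lemma.

\medskip
{\bf Lemma 5.1.} {\it Let $k\ge2$ and $0<\ep\le\frac14$, and assume (R) for $l=k-1$ and
$l=k+1$. Put $I=[k-1-3\ep,\,k+1+3\ep]$. Let $\Sg_\nu\to\Sg$ and $\delta_\nu\to0$, and
suppose that the following hold for large $\nu$.

(a) Up to time shift, $\Sg_\nu$ has finitely many closed characteristics with period in $I$.

(b) Each of them either has period in $(k-\ep,k+\ep)$, or is the $(k\pm1)$-th iterate of a
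closed characteristic whose period differs from $1$ by at most $\delta_\nu$.

(c) At most $q$ different periods occur in $(k-\ep,k+\ep)$.

Then there are shortest closed characteristics $y_+$ and $y_-$ on $\Sg$ such that
$$0<i(y_+^{k+1})-i(y_-^{k-1})\le2(q+1).$$}

{\bf Proof.} We have $c_j(\Sg)=\lim c_j(\Sg_\nu)$. By (b) and Proposition 2.3 (iii), every
$c_j(\Sg)$ in the interior of $I$ therefore belongs to
$$\{k-1\}\cup[k-\ep,k+\ep]\cup\{k+1\}.$$
By Proposition 4.1, each of the intervals $[k-1-2\ep,k-2\ep]$ and $[k+2\ep,k+1+2\ep]$
contains some $c_j(\Sg)$. So both $k-1$ and $k+1$ occur. Let $j_-$ be the largest index with
$c_{j_-}(\Sg)=k-1$, and $j_+$ the smallest index with $c_{j_+}(\Sg)=k+1$.

For $j_-<j<j_+$ and large $\nu$, the numbers $c_j(\Sg_\nu)$ are periods in $(k-\ep,k+\ep)$.
They are pairwise different by (a) and Proposition 2.3 (iii). By (c) we get
$0<j_+-j_-\le q+1$.

By (b), the critical points of $\Sg_\nu$ with $|F-(k\pm1)|\le\ep$ are $(k\pm1)$-th iterates
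of critical points whose levels tend to $1$. By (\ref{conv}), the latter accumulate only at
critical points of $\Sg$ at level $1$. Thus Proposition 4.3 applies for $l=k\pm1$. It gives
shortest closed characteristics $y_\pm$ with $2j_\pm-2=i(y_\pm^{k\pm1})$. \hb

\medskip
{\bf Proof of Theorem 1.1.} We may assume that $\T(\Sg)$ is finite. Divide the prime periods
into classes, two periods being in the same class when their ratio is rational. Let $q$ be
the number of classes, and let $T_h$ be a common multiple of the periods in the $h$-th
class. We must show that $q\ge n$.

Choose $0<\ep\le\frac14$ such that every prime period other than $1$ is at least $1+4\ep$.
Let $k$ be given by Corollary 3.3. Each prime closed characteristic has exactly one iterate
with period in $(k-\ep,k+\ep)$, and this period depends only on the class. If the closed
characteristic is not shortest, the periods of its other iterates lie outside $I$. So Lemma
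5.1 applies with $\Sg_\nu=\Sg$. Together with Corollary 3.3 (iii), it gives
$2(n+1)\le2(q+1)$. \hb

\medskip
{\bf Proof of Theorem 1.2.} If the theorem fails, there are $\Sg_\nu\to\Sg$ and
$L_\nu\to\infty$ with ${}^\#\T(\Sg_\nu,L_\nu)\le n-1$. After passing to a subsequence, this
number is constant, and each of the corresponding prime periods converges in $[1,\infty]$.
Let $T_1,\dots,T_q$ be the finite limits, listed with multiplicity. Then $q\le n-1$.

Choose $0<\ep\le\frac14$ such that $T_h\ge1+4\ep$ whenever $T_h\ne1$. Let $k$ be given by
Corollary 3.3. For large $\nu$, every closed characteristic on $\Sg_\nu$ with period in $I$
is an iterate of one of these $q$ prime ones. If $T_h\ne1$, exactly one iterate has period
in $I$, and this period lies in $(k-\ep,k+\ep)$. If $T_h=1$, the iterates with period in $I$
are those of orders $k-1$, $k$ and $k+1$. So (a)--(c) hold. Lemma 5.1 and Corollary 3.3
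(iii) give $q\ge n$, a contradiction. \hb

\medskip
{\bf Proof of Theorem 1.3.} Suppose that ${}^\#\T(\Sg,\kappa^d)\le n-1$. Let $\Omega$
consist of the angles of $y$ and of the reciprocals of the periods of the other elements of
$\T(\Sg,\kappa^d)$. It has at most $N=2n-3$ elements. Define
$$\kappa_0=\kappa,\qquad\kappa_{s+1}=\kappa_s^{2N+1},$$
so that $\kappa_{N+1}=\kappa^d$. One of the $N+1$ disjoint intervals
$[1/\kappa_{s+1},1/\kappa_s)$, $0\le s\le N$, contains no element of $\Omega$. Fix such an
$s$.

Apply Dirichlet's theorem to the numbers $2\alpha$, $\alpha\in\Omega$. It gives an even
integer $k$ with $2\le k\le2\kappa_s^{2N}$ and $\dist(k\alpha,\Z)<\kappa_s^{-2}$ for all
$\alpha\in\Omega$. Since $\kappa_s\ge4$, we have $k+2\le\kappa_{s+1}\le\kappa^d$. Put
$\ep=\eta/4$, so that $1/\kappa_s\le\ep$. For each $\alpha\in\Omega$, either
\begin{equation}\label{alt}
\alpha\ge\frac1{\kappa_s}\ \text{ and }\ \dist(k\alpha,\Z)<\ep\alpha,\qquad\text{or}\qquad
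\alpha<\frac1{\kappa_{s+1}}\le\frac1{k+2}.
\end{equation}

First apply (\ref{alt}) to the angles. It shows that Lemma 3.1 holds with
$\vth=1/\kappa_{s+1}$. Since $\vth<1/\kappa\le r^3/(4R^3)$, Lemma 3.2 gives
$$i(y^{k+1})-i(y^{k-1})\ge2(n+1).$$

Next apply (\ref{alt}) to the periods. Every prime closed characteristic other than $y$ has
a period $T\ge1+4\ep$ which satisfies $\dist(k,T\Z)<\ep$ or $T>k+2$. Since
$I\subset(0,k+2)$, Lemma 5.1 applies with $\Sg_\nu=\Sg$ and $q=n-1$. As $y$ is the only
shortest closed characteristic, it gives $i(y^{k+1})-i(y^{k-1})\le2n$. This contradiction
completes the proof. \hb

\end{document}
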